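\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{bm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\mc}{\mathcal}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator*{\essup}{ess\,sup}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof for plates with cohesive slip]{A short existence proof for elastic plates with cohesive slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two linearly elastic plates are joined by a cohesive interface which remembers the largest slip it has undergone. A short proof is given of Riva's theorem on existence and regularity of energetic solutions for this model. The memory of the interface is updated at finitely many times only, while the displacements evolve continuously. The resulting evolutions satisfy the stability condition and the energy balance exactly, and they are equicontinuous. The Ascoli--Arzel\`a Theorem then yields a solution together with its maximal slip. The proof requires no regularization of the energy, no selection theorem of Helly type, and no identification of an auxiliary irreversible variable.
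\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In a cohesive zone model \cite{Barenblatt} the force transmitted by an interface fades gradually as its two sides move apart. To tell loading from unloading the interface is given a memory, usually the largest opening or slip attained so far. This memory is an obstacle in existence proofs, because a supremum over time is not preserved by convergence at each fixed time. Time discretization thus tends to produce an auxiliary variable which is only known to dominate the true maximum. We refer to \cite{CagnToad,DMZan} for evolutions with memory along a prescribed crack, and to \cite{CrisFried} for a recent result with free crack path.

The model considered here originates in the study of hybrid laminates \cite{AleFredd}. Two plates share the reference configuration $\Omega\subseteq\R^n$, and their in-plane displacements $\bm u=(u_1,u_2)$ are driven by a common boundary datum $w(t)$. The energy is
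\begin{equation*}
\mc F(\bm u,\gamma)=\sum_{i=1}^2\frac12\int_\Omega\C_ie(u_i):e(u_i)\d x+\int_\Omega\Phi(|u_1-u_2|,\gamma)\d x,
\end{equation*}
and along an evolution $\gamma$ has to be the history slip $\delta_h(t)$, that is, the supremum of $|u_1(s)-u_2(s)|$ over $s\le t$. An energetic solution minimizes $\mc F(\cdot,\delta_h(t))$ at every time, and its energy changes by the work of the loading.

Riva \cite[Theorem~1.7]{Riva} proved that, if the plates are stiff enough for $\mc F(\cdot,\gamma)$ to be uniformly convex, there exists an energetic solution which is absolutely continuous in time and locally H\"older continuous in space. His proof builds on the one-dimensional analysis of Bonetti, Cavaterra, Freddi and Riva \cite{BCFR} and has two parts. The first one smooths $\Phi$, discretizes time, and combines Calder\'on--Zygmund estimates, a version of Helly's theorem and two energy inequalities to obtain an evolution with an auxiliary variable $\gamma\ge\delta_h$. The second one shows that $\gamma=\delta_h$, by proving time regularity of $\bm u$ and $\gamma$ and then differentiating the energy balance. Freddi and Riva \cite{FredRiva} later treated anisotropic interfaces without convexity; their existence theorem concerns solutions with the auxiliary variable.

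We give a proof in which the variable $\gamma\ge\delta_h$ never arises. It rests on two observations.
\begin{itemize}
\item While $\gamma$ is kept frozen, the minimizer of $\mc F(\cdot,\gamma)$ satisfies the energy balance, and it is a Lipschitz function of the boundary datum with a constant independent of $\gamma$.
\item Replacing $\gamma$ by its maximum with the slip of the current minimizer changes neither the minimizer nor its energy.
\end{itemize}
By alternating the two operations we obtain continuous evolutions which solve the problem exactly, except that their history slip is sampled on a finite grid of times. A subsequence converges uniformly in time as the grid is refined, and uniform convergence does preserve suprema.

Several ingredients are borrowed. The properties of $\Phi$, the uniform convexity of $\mc F$, and the idea of deriving H\"older bounds from the boundedness of the cohesive force come from \cite{BCFR,Riva}; such bounds are obtained for merely Lipschitz densities in \cite{FredRiva}. The stability of incremental minimizers, and the use of uniform convexity to estimate their increments, are familiar from the theory of rate-independent systems \cite{MielkRossi,MielkRoub,MielkTheil}. The H\"older estimate is proved below by Campanato's classical comparison argument \cite[Chapter~5]{GiacMart}. Our contribution is the construction of exact evolutions with sampled history, which makes the whole second part of the earlier proof, and most of the first, unnecessary. Since convexity is used from the start, the method does not cover the nonconvex damage model of \cite[Section~4]{Riva}.

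Section~\ref{sec:setting} lists the assumptions and states the theorem. Section~\ref{sec:frozen} contains the two observations above and the uniform bounds, and Section~\ref{sec:proof} completes the proof. Three complements, on which the proof does not depend, are gathered in Section~\ref{sec:complements}.

\section*{Notation and preliminaries}

The symbols $\vee$ and $\wedge$ stand for maximum and minimum, $A:B$ for the Frobenius product of matrices, and $A_{\rm sym}$ for the symmetric part of $A$; we put $e(u):=(\nabla u)_{\rm sym}$. We write $L^0(\Omega)^+$ for the nonnegative measurable functions on $\Omega$, and $B([0,T];Y)$ and $AC([0,T];Y)$ for the bounded and the absolutely continuous maps into a Banach space $Y$. If $Y$ is a Hilbert space, absolutely continuous maps are almost everywhere differentiable and are integrals of their derivatives. The essential supremum of a family of measurable functions is its least upper bound for the order \lq\lq$\le$ a.e.\rq\rq. Continuous representatives are used whenever they exist.

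Throughout, $\Omega\subseteq\R^n$ is a bounded connected open set which has Lipschitz boundary or, as in \cite{Riva}, is bilipschitz diffeomorphic to a cube. In both cases traces are defined and $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. We fix $\partial_D\Omega\subseteq\partial\Omega$ with $\mc H^{n-1}(\partial_D\Omega)>0$ and call $K_2$ the constant in the Korn--Poincar\'e inequality
\begin{equation}\label{korn}
\|u\|_{H^1(\Omega)}\le K_2\|e(u)\|_{L^2(\Omega)}\quad\text{for }u\in H^1(\Omega;\R^n)\text{ vanishing on }\partial_D\Omega.
\end{equation}
From regularity theory we take only the next two textbook facts, see \cite[Chapter~5]{GiacMart}.

\begin{thm}[\textbf{Decay for constant coefficients}]\label{thm:decay}
Let $\C$ be a constant fourth order tensor with $|\C|\le\Lambda$ and $\C(\xi\otimes\eta):(\xi\otimes\eta)\ge\nu|\xi|^2|\eta|^2$ for all $\xi,\eta\in\R^n$, where $\nu>0$. If $h\in H^1(B_R;\R^n)$ solves $\div(\C\nabla h)=0$ weakly in a ball $B_R$, then on concentric balls
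\begin{equation*}
\|\nabla h\|_{L^2(B_{\theta R})}\le C(n,\nu,\Lambda)\,\theta^{n/2}\|\nabla h\|_{L^2(B_R)}\quad\text{for all }\theta\in(0,1).
\end{equation*}
\end{thm}

\begin{thm}[\textbf{Morrey's growth theorem}]\label{thm:morrey}
Let $\Omega'\subset\subset\Omega''\subset\subset\Omega$ be open sets, $\alpha\in(0,1)$ and $0<R_0<\mathrm{dist}(\Omega'',\partial\Omega)$. If $u\in H^1(\Omega;\R^n)$ satisfies
\begin{equation*}
\|\nabla u\|_{L^2(B_R(x_0))}\le MR^{\frac n2-1+\alpha}\quad\text{for all }x_0\in\Omega''\text{ and }R\in(0,R_0],
\end{equation*}
then $\|u\|_{C^{0,\alpha}(\overline{\Omega'})}\le C(M+\|u\|_{L^2(\Omega)})$, with $C$ independent of $u$ and $M$.
\end{thm}

\section{Setting and main result}\label{sec:setting}

A configuration of the two plates is a pair $\bm u=(u_1,u_2)$ in the Hilbert space $X:=H^1(\Omega;\R^n)^2$, whose norm we denote by $\|\cdot\|$. Its slip is $\delta[\bm u]:=|u_1-u_2|$. The pairs vanishing on $\partial_D\Omega$ form a closed subspace $V$ of $X$.

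\subsection{Elastic energy}

The stiffness tensors $\C_1,\C_2\colon\Omega\to\R^{n\times n\times n\times n}$ satisfy, for all $x,x'\in\Omega$ and $A,B\in\R^{n\times n}$:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $|\C_i(x)A-\C_i(x')A|\le\omega(|x-x'|)|A|$, with $\omega$ nondecreasing and $\omega(0^+)=0$;
\item\label{C2} $\C_i(x)A=\C_i(x)A_{\rm sym}$ is a symmetric matrix, and $\C_i(x)A:B=\C_i(x)B:A$;
\item\label{C3} $\C_i(x)A:A\ge c_i|A_{\rm sym}|^2$, with $c_i>0$.
\end{enumerate}
Being uniformly continuous, the tensors are bounded. They define a continuous symmetric bilinear form on $X$, and the elastic energy, by
\begin{equation*}
a(\bm u,\bm v):=\sum_{i=1}^2\int_\Omega\C_ie(u_i):e(v_i)\d x,\qquad\mc E(\bm u):=\frac12a(\bm u,\bm u).
\end{equation*}

\subsection{Cohesive interfacial energy}\label{subsec:cohesive}

Let $\psi\in C^2([0,+\infty))$ be bounded, concave and strictly increasing, with $\psi(0)=0$ and $\psi''\ge-\lambda$ for some $\lambda>0$. For a slip $y\ge0$ and a history $z\ge0$ the cohesive density is
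\begin{equation}\label{Phi}
\Phi(y,z):=\begin{cases}\displaystyle\psi(z)-\frac{\psi'(z)}{2z}(z^2-y^2),&\text{if }y<z,\\ \psi(y),&\text{if }y\ge z.\end{cases}
\end{equation}
No derivative of $\Phi$ with respect to $z$ will be needed.

\begin{prop}\label{prop:Phi}
The density \eqref{Phi} has these properties:
\begin{itemize}
\item[(i)] $\Phi$ is continuous and $0\le\Phi\le\sup\psi$;
\item[(ii)] $\Phi(\cdot,z)$ is $\psi'(0)$-Lipschitz, and $y\mapsto\Phi(y,z)+\frac\lambda2y^2$ is convex and nondecreasing;
\item[(iii)] $\Phi(y,\cdot)$ is nondecreasing, and $\Phi(y,z\vee y)=\Phi(y,z)$.
\end{itemize}
\end{prop}
\begin{proof}
Formula \eqref{Phi} can be rewritten as
\begin{equation*}
\Phi(y,z)=\sup\psi-\int_y^{+\infty}\sigma(s,z)\d s,\qquad\text{where}\quad\sigma(s,z):=s\,\frac{\psi'(s\vee z)}{s\vee z}\quad\text{for }s>0.
\end{equation*}
The function $\psi'$ is nonnegative, nonincreasing and integrable, so $0\le\sigma(s,z)\le\psi'(s)\le\psi'(0)$, and (i) follows by dominated convergence. The same bounds give (ii), because $s\mapsto\sigma(s,z)+\lambda s$ is nondecreasing both for $s\le z$ and for $s\ge z$. Lastly, $\sigma(s,\cdot)$ is nonincreasing and $\sigma(s,z\vee y)=\sigma(s,z)$ for $s>y$, which gives (iii).
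\end{proof}

The total energy of $\bm u\in X$ with history $\gamma\in L^0(\Omega)^+$ is
\begin{equation*}
\mc F(\bm u,\gamma):=\mc E(\bm u)+\int_\Omega\Phi(\delta[\bm u],\gamma)\d x.
\end{equation*}
By (i) and dominated convergence, $\mc F$ is nonnegative and
\begin{equation}\label{contF}
\mc F(\bm u^j,\gamma^j)\to\mc F(\bm u,\gamma)\quad\text{if }\bm u^j\to\bm u\text{ in }X\text{ and }\gamma^j\to\gamma\text{ in measure}.
\end{equation}
As in \cite{Riva}, the stiffness of the plates is required to prevail over the softening of the interface:
\begin{equation}\label{mu}
\mu:=\frac{c_1\wedge c_2}{2K_2^2}-\lambda>0.
\end{equation}
With this notation, \ref{C3} and \eqref{korn} give
\begin{equation}\label{coercive}
\mc E(\bm\varphi)\ge(\lambda+\mu)\|\bm\varphi\|^2\quad\text{for all }\bm\varphi\in V.
\end{equation}

\subsection{External loading and initial conditions}

Both plates follow on $\partial_D\Omega$ a loading
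\begin{equation}\label{loading}
w\in AC([0,T];H^1(\Omega;\R^n)).
\end{equation}
Setting $\bm w:=(w,w)$, the configurations admissible at time $t$ form the affine space $\bm w(t)+V$. The initial displacement has to be stable, in the sense that
\begin{equation}\label{initial}
\bm u^0\in\bm w(0)+V\quad\text{minimizes }\mc F(\cdot,\delta[\bm u^0])\text{ on }\bm w(0)+V.
\end{equation}

\subsection{Energetic solutions}

The notion of solution is that of \cite[Definition~1.5]{Riva}, where the boundary condition is encoded by giving the energy the value $+\infty$ outside $\bm w(t)+V$.

\begin{defi}
A map $\bm u\in B([0,T];X)$ with $\bm u(0)=\bm u^0$ is an \emph{energetic solution} if, in terms of its history slip
\begin{equation*}
\delta_h(t):=\essup_{s\in[0,t]}\delta[\bm u(s)],
\end{equation*}
the following conditions hold at every $t\in[0,T]$:
\begin{enumerate}[label=\textup{(GS)}]
\item\label{GS} $\bm u(t)\in\bm w(t)+V$ minimizes $\mc F(\cdot,\delta_h(t))$ on $\bm w(t)+V$;
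\end{enumerate}
\begin{enumerate}[label=\textup{(EB)}]
\item\label{EB} $\displaystyle\mc F(\bm u(t),\delta_h(t))=\mc F(\bm u^0,\delta[\bm u^0])+\int_0^ta(\bm u(r),\dot{\bm w}(r))\d r$.
\end{enumerate}
\end{defi}

We can now state \cite[Theorem~1.7]{Riva}. The original statement also asks $\bm u^0$ to be locally Lipschitz; we do not need this hypothesis.

\begin{thm}\label{mainthm}
Let the tensors $\C_i$ satisfy \ref{C1}--\ref{C3}, let $\Phi$ be as in Section~\ref{subsec:cohesive}, and suppose that \eqref{mu}, \eqref{loading} and \eqref{initial} hold. Then there is an energetic solution $\bm u$ such that
\begin{equation*}
\bm u\in AC([0,T];X)\cap B([0,T];C^{0,\alpha}(\overline{\Omega'};\R^n)^2)\quad\text{for all }\Omega'\subset\subset\Omega\text{ and }\alpha\in(0,1).
\end{equation*}
Both $\bm u$ and $\delta_h$ are continuous on $[0,T]\times\Omega$, and
\begin{equation}\label{pointwise}
\delta_h(t,x)=\max_{s\in[0,t]}|u_1(s,x)-u_2(s,x)|.
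\end{equation}
\end{thm}

The hypotheses of the theorem are in force from now on. Constants called $C$ may change from line to line, but never depend on time, on the history or on the time grid.

\section{Energy with frozen history}\label{sec:frozen}

In this section the history $\gamma\in L^0(\Omega)^+$ is an arbitrary given function.

\subsection{Minimizers and their evolution}

We first show that a minimizer is not affected when its own slip is recorded in the history.

\begin{lemma}\label{lemma:min}
For every $t\in[0,T]$ the functional $\mc F(\cdot,\gamma)$ has a unique minimizer $\bm u=U(t,\gamma)$ on $\bm w(t)+V$, and
\begin{equation}\label{growth}
\mc F(\bm u,\gamma)+\mu\|\bm\varphi\|^2\le\mc F(\bm u+\bm\varphi,\gamma)\quad\text{for all }\bm\varphi\in V.
\end{equation}
Moreover, the updated history $\gamma^+:=\gamma\vee\delta[\bm u]$ satisfies
\begin{equation}\label{update}
U(t,\gamma^+)=\bm u\qquad\text{and}\qquad\mc F(\bm u,\gamma^+)=\mc F(\bm u,\gamma).
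\end{equation}
\end{lemma}
\begin{proof}
Consider the quadratic form $Q(\bm v):=\mc E(\bm v)-\frac\lambda2\|v_1-v_2\|_{L^2(\Omega)}^2$. The difference $\mc F(\cdot,\gamma)-Q$ is convex by Proposition~\ref{prop:Phi}(ii), and $Q\ge\mu\|\cdot\|^2$ on $V$ by \eqref{coercive}. Hence, for $\bm v\in X$, $\bm\varphi\in V$ and $\theta\in(0,1)$,
\begin{equation*}
\mc F(\bm v+\theta\bm\varphi,\gamma)\le(1-\theta)\mc F(\bm v,\gamma)+\theta\mc F(\bm v+\bm\varphi,\gamma)-\mu\theta(1-\theta)\|\bm\varphi\|^2.
\end{equation*}
The choice $\theta=1/2$ shows that a minimizing sequence is Cauchy, and by \eqref{contF} its limit $\bm u$ is a minimizer. For $\bm v=\bm u$ the left-hand side is at least $\mc F(\bm u,\gamma)$; rearranging, dividing by $\theta$ and letting $\theta\to0$ we get \eqref{growth}, hence also uniqueness. Finally, Proposition~\ref{prop:Phi}(iii) yields
\begin{equation*}
\mc F(\bm u,\gamma^+)=\mc F(\bm u,\gamma)\le\mc F(\bm v,\gamma)\le\mc F(\bm v,\gamma^+)\quad\text{for all }\bm v\in\bm w(t)+V,
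\end{equation*}
which is \eqref{update}.
\end{proof}

Next we let the loading vary. A single comparison gives both time regularity and the energy balance.

\begin{lemma}\label{lemma:evol}
There is a constant $L$, independent of $\gamma$, such that $\bm u(t):=U(t,\gamma)$ satisfies, for all $s,t\in[0,T]$,
\begin{gather}
\|\bm u(t)-\bm u(s)\|\le L\|\bm w(t)-\bm w(s)\|,\label{lip}\\
\mc F(\bm u(t),\gamma)=\mc F(\bm u(s),\gamma)+\int_s^ta(\bm u(r),\dot{\bm w}(r))\d r.\label{frozenEB}
\end{gather}
\end{lemma}
\begin{proof}
Put $m(t):=\mc F(\bm u(t),\gamma)$, $\bm d:=\bm w(t)-\bm w(s)$ and $\bm\varphi:=\bm u(t)-\bm u(s)-\bm d\in V$. The two components of $\bm d$ are equal, so adding $\pm\bm d$ to a configuration does not change its slip. Thus \eqref{growth}, used at time $t$ with $-\bm\varphi$ and at time $s$ with $\bm\varphi$, gives
\begin{align*}
m(t)+\mu\|\bm\varphi\|^2&\le\mc F(\bm u(s)+\bm d,\gamma)=m(s)+a(\bm u(s),\bm d)+\mc E(\bm d),\\
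m(s)+\mu\|\bm\varphi\|^2&\le\mc F(\bm u(t)-\bm d,\gamma)=m(t)-a(\bm u(t),\bm d)+\mc E(\bm d).
\end{align*}
Their sum reads $2\mu\|\bm\varphi\|^2\le-a(\bm\varphi,\bm d)$. Hence $\|\bm\varphi\|\le C\|\bm d\|$, and \eqref{lip} follows. In view of \eqref{lip}, the same two inequalities show that
\begin{equation*}
|m(t)-m(s)-a(\bm u(s),\bm d)|\le C\|\bm d\|^2.
\end{equation*}
Since $\bm u$ and $\bm w$ are bounded, $m$ is then absolutely continuous, and $\dot m(s)=a(\bm u(s),\dot{\bm w}(s))$ wherever $\bm w$ is differentiable. This is \eqref{frozenEB}.
\end{proof}

\subsection{Uniform bounds}

Whatever its history, the interface cannot exert a force larger than $\psi'(0)$. Accordingly, let $\mc S(t)$ be the set of those $\bm u\in\bm w(t)+V$ for which
\begin{equation}\label{force}
|a(\bm u,\bm\varphi)|\le\psi'(0)\|\varphi_1-\varphi_2\|_{L^1(\Omega)}\quad\text{for all }\bm\varphi\in V,
\end{equation}
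and let $\mc S:=\bigcup_{t\in[0,T]}\mc S(t)$.

\begin{prop}\label{prop:compact}
The set $\mc S$ is bounded in $X$. Each $\mc S(t)$ is compact in $X$ and contains $U(t,\gamma)$ for every $\gamma$.
\end{prop}
\begin{proof}
If $\bm u=U(t,\gamma)$, $\bm\varphi\in V$ and $\varepsilon\in\R$, then minimality and Proposition~\ref{prop:Phi}(ii) give
\begin{equation*}
0\le\mc F(\bm u+\varepsilon\bm\varphi,\gamma)-\mc F(\bm u,\gamma)\le\varepsilon a(\bm u,\bm\varphi)+\varepsilon^2\mc E(\bm\varphi)+|\varepsilon|\psi'(0)\|\varphi_1-\varphi_2\|_{L^1(\Omega)}.
\end{equation*}
Dividing by $|\varepsilon|$ and letting $\varepsilon\to0^\pm$ we obtain \eqref{force}.

Now let $\bm u,\bm v\in\mc S(t)$. By \eqref{coercive} and \eqref{force},
\begin{gather*}
2\mu\|\bm u-\bm w(t)\|^2\le a(\bm u,\bm u-\bm w(t))-a(\bm w(t),\bm u-\bm w(t))\le C\|\bm u-\bm w(t)\|,\\
2\mu\|\bm u-\bm v\|^2\le a(\bm u,\bm u-\bm v)-a(\bm v,\bm u-\bm v)\le C\|\bm u-\bm v\|_{L^2(\Omega)}.
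\end{gather*}
By the first line $\mc S$ is bounded, so any sequence in $\mc S(t)$ has a subsequence which is Cauchy in $L^2$. By the second line this subsequence is Cauchy in $X$. As $\mc S(t)$ is closed, it is compact.
\end{proof}

The next bound is classical linear theory. We include its proof for completeness.

\begin{prop}\label{prop:holder}
The set $\mc S$ is bounded in $C^{0,\alpha}(\overline{\Omega'};\R^n)^2$ for all $\Omega'\subset\subset\Omega$ and $\alpha\in(0,1)$.
\end{prop}
\begin{proof}
Fix $\Omega'\subset\subset\Omega''\subset\subset\Omega$. Let $u=u_i$ be a component of an element of $\mc S$, and let $B_R\subset\subset\Omega$ be a ball centred at $x_0\in\Omega''$. No constant below depends on $u$, $x_0$ or $R$. By the Lax--Milgram Lemma there is $\varphi\in H^1_0(B_R;\R^n)$ such that $h:=u-\varphi$ solves $\div(\C_i(x_0)e(h))=0$ in $B_R$. Extending $\varphi$ by zero and using \eqref{korn}, \ref{C3}, \ref{C1} and \eqref{force}, we find
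\begin{align*}
\frac{c_i}{K_2^2}\|\nabla\varphi\|_{L^2(B_R)}^2&\le\int_{B_R}\C_i(x_0)e(\varphi):e(\varphi)\d x=\int_{B_R}\C_i(x_0)e(u):e(\varphi)\d x\\
&\le\omega(R)\|\nabla u\|_{L^2(B_R)}\|\nabla\varphi\|_{L^2(B_R)}+\psi'(0)\|\varphi\|_{L^1(B_R)}.
\end{align*}
The H\"older and Poincar\'e inequalities give $\|\varphi\|_{L^1(B_R)}\le CR^{1+n/2}\|\nabla\varphi\|_{L^2(B_R)}$, whence
\begin{equation*}
\|\nabla\varphi\|_{L^2(B_R)}\le C\omega(R)\|\nabla u\|_{L^2(B_R)}+CR^{1+n/2}.
\end{equation*}
Theorem~\ref{thm:decay} applies to $h$ with $\nu=c_i/2$, by \ref{C2} and \ref{C3}. Since $u=h+\varphi$, there is therefore $C_0$ such that, for all $\theta\in(0,1)$,
\begin{equation*}
\|\nabla u\|_{L^2(B_{\theta R})}\le C_0\big(\theta^{n/2}+\omega(R)\big)\|\nabla u\|_{L^2(B_R)}+C_0R^{1+n/2}.
\end{equation*}
With $\beta:=\frac n2-1+\alpha$ and $D(R):=R^{-\beta}\|\nabla u\|_{L^2(B_R)}$ this becomes
\begin{equation*}
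D(\theta R)\le C_0\big(\theta^{1-\alpha}+\theta^{-\beta}\omega(R)\big)D(R)+C_0\theta^{-\beta}R^{2-\alpha}.
\end{equation*}
Choose $\theta$ with $C_0\theta^{1-\alpha}\le1/4$, and then $R_0<\mathrm{dist}(\Omega'',\partial\Omega)$ so small that $D(\theta R)\le\frac12D(R)+1$ for $R\le R_0$. As $\mc S$ is bounded in $X$, there is a constant $M\ge2$ with $D\le M$ on $[\theta R_0,R_0]$. By induction $D\le M$ on $(0,R_0]$, and Theorem~\ref{thm:morrey} concludes the proof.
\end{proof}

In particular, let $K\subseteq\Omega$ be compact and $\bm u,\bm v\in\mc S$. Taking $\alpha=1/2$ and comparing $\bm u-\bm v$ with its averages on balls of radius $r<\frac12\mathrm{dist}(K,\partial\Omega)$, we get $\|\bm u-\bm v\|_{C^0(K)}\le C_K(r^{1/2}+r^{-n/2}\|\bm u-\bm v\|)$. Since $r$ is arbitrarily small,
\begin{equation}\label{unifcont}
\text{restriction to $K$ is uniformly continuous from $(\mc S,\|\cdot\|)$ to $C^0(K;\R^n)^2$.}
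\end{equation}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

\subsection{Evolutions with sampled history}

Given $N\in\N$, let $t_k:=kT/N$ for $k=0,\dots,N$. If the slip is recorded only at these times, the problem can be solved exactly.

\begin{prop}\label{prop:sampled}
There is $\bm u^N\colon[0,T]\to X$ with $\bm u^N(0)=\bm u^0$ such that, setting
\begin{equation}\label{gammaN}
\gamma^N(t):=\max_{k:\,t_k\le t}\delta[\bm u^N(t_k)],
\end{equation}
for all $0\le s\le t\le T$ one has
\begin{gather}
\bm u^N(t)=U(t,\gamma^N(t)),\label{GSN}\\
\mc F(\bm u^N(t),\gamma^N(t))=\mc F(\bm u^0,\delta[\bm u^0])+\int_0^ta(\bm u^N(r),\dot{\bm w}(r))\d r,\label{EBN}\\
\|\bm u^N(t)-\bm u^N(s)\|\le L\int_s^t\|\dot{\bm w}(r)\|\d r.\label{ACN}
\end{gather}
\end{prop}
\begin{proof}
Starting from $\gamma_0:=\delta[\bm u^0]$, define for $k=0,\dots,N-1$
\begin{equation*}
\bm u^N(t):=U(t,\gamma_k)\quad\text{for }t\in[t_k,t_{k+1}],\qquad\gamma_{k+1}:=\gamma_k\vee\delta[U(t_{k+1},\gamma_k)].
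\end{equation*}
By \eqref{update} the definitions on adjacent intervals agree at their common endpoint, and $\bm u^N(0)=\bm u^0$ by \eqref{initial}. The function $\gamma^N$ equals $\gamma_k$ on $[t_k,t_{k+1})$ and $\gamma_{k+1}$ at $t_{k+1}$. So \eqref{update} also shows that \eqref{GSN} and the identity $\mc F(\bm u^N(t),\gamma^N(t))=\mc F(\bm u^N(t),\gamma_k)$ hold on the whole closed interval $[t_k,t_{k+1}]$. Applying Lemma~\ref{lemma:evol} on each interval and summing, we obtain \eqref{EBN} and \eqref{ACN}.
\end{proof}

\subsection{Passage to the limit}\label{subsec:limit}

\emph{Step 1: the displacements.} The maps $\bm u^N$ are equicontinuous by \eqref{ACN}, and $\bm u^N(t)$ lies in the compact set $\mc S(t)$ by \eqref{GSN} and Proposition~\ref{prop:compact}. By the Ascoli--Arzel\`a Theorem, along a subsequence,
\begin{equation}\label{conv}
\bm u^N\to\bm u\quad\text{in }C^0([0,T];X).
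\end{equation}
The limit satisfies $\bm u(0)=\bm u^0$ and inherits \eqref{ACN}, so $\bm u\in AC([0,T];X)$. Moreover $\bm u(t)\in\mc S(t)$ for all $t$, and Proposition~\ref{prop:holder} gives the required H\"older bounds.

\smallskip
\emph{Step 2: the history slip.} By \eqref{unifcont}, $\bm u$ is continuous on $[0,T]\times\Omega$, and $\bm u^N\to\bm u$ uniformly on $[0,T]\times K$ for every compact $K\subseteq\Omega$. The same is then true of the slips $\delta:=|u_1-u_2|$ and $\delta^N:=|u_1^N-u_2^N|$. The function
\begin{equation*}
(t,x)\mapsto\max_{s\in[0,t]}\delta(s,x)=\max_{\theta\in[0,1]}\delta(\theta t,x)
\end{equation*}
is thus continuous. It dominates $\delta(s,x)$ for each $s\le t$ and equals the supremum over the countably many rational $s\in[0,t]$, so it is the essential supremum $\delta_h$. This proves \eqref{pointwise} and the continuity of $\delta_h$.

Every $s\in[0,t]$ lies within $T/N$ of a node $t_k\le s$. Comparing \eqref{gammaN} with \eqref{pointwise}, we find for all $(t,x)\in[0,T]\times\Omega$
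\begin{equation*}
|\gamma^N(t,x)-\delta_h(t,x)|\le\sup_{s\in[0,T]}|\delta^N(s,x)-\delta(s,x)|+\sup_{|s-s'|\le T/N}|\delta(s,x)-\delta(s',x)|\longrightarrow0.
\end{equation*}

\smallskip
\emph{Step 3: stability and energy balance.} Fix $t\in[0,T]$ and $\bm v\in\bm w(t)+V$. By \eqref{contF} and the previous steps,
\begin{equation*}
\mc F(\bm u^N(t),\gamma^N(t))\to\mc F(\bm u(t),\delta_h(t))\qquad\text{and}\qquad\mc F(\bm v,\gamma^N(t))\to\mc F(\bm v,\delta_h(t)).
\end{equation*}
Hence \eqref{GSN} gives \ref{GS}. The integrals in \eqref{EBN} converge by \eqref{conv}, since $\dot{\bm w}\in L^1(0,T;X)$, so \eqref{EBN} gives \ref{EB}. Theorem~\ref{mainthm} is proved.\qed

\section{Complements}\label{sec:complements}

\begin{rmk}[Stable initial data]
In \cite[Section~1.4]{Riva} it is left open whether a stable initial datum exists when $w(0)\ne0$. Under \eqref{mu} it always does: \eqref{update} with $t=0$ and $\gamma=0$ says that $\bm u^0:=U(0,0)$ satisfies \eqref{initial}.
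\end{rmk}

\begin{rmk}[Regularity of all solutions]
Every energetic solution $\bm u$ has the regularity stated in Theorem~\ref{mainthm}, by the standard argument used in \cite[Corollary~3.8]{Riva}. Indeed, for $s\le t$ define $\bm d$ and $\bm\varphi$ as in the proof of Lemma~\ref{lemma:evol}. Then \eqref{growth} at time $s$, the inequality $\delta_h(s)\le\delta_h(t)$ and \ref{EB} give
\begin{equation*}
\mu\|\bm\varphi\|^2\le\mc F(\bm u(t)-\bm d,\delta_h(t))-\mc F(\bm u(s),\delta_h(s))=\int_s^ta(\bm u(r)-\bm u(t),\dot{\bm w}(r))\d r+\mc E(\bm d).
\end{equation*}
For $s_0\le t$, the finite numbers $\Delta:=\sup_{s\in[s_0,t]}\|\bm u(t)-\bm u(s)\|$ and $\ell:=\int_{s_0}^t\|\dot{\bm w}\|\d r$ thus satisfy $\Delta^2\le C(\Delta\ell+\ell^2)$. Hence $\Delta\le C\ell$ and $\bm u\in AC([0,T];X)$. Since $\bm u(t)\in\mc S(t)$ by \ref{GS}, the other properties follow from Proposition~\ref{prop:holder} and the first half of Step~2.
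\end{rmk}

\begin{rmk}[Discontinuous stiffness]
Elliptic regularity is not essential for existence. If in place of \ref{C1} the tensors $\C_i$ are only bounded and measurable, there is still an energetic solution in $AC([0,T];X)$. The only point needing a new argument is the convergence of $\gamma^N(t)$ to $\delta_h(t)$ in measure. If $f\in AC([p,q];L^2(\Omega;\R^n))$ and $f(p)=0$, then $|f(s)|^2\le2\int_p^q|f||\dot f|\d r$ a.e.\ in $\Omega$ for each $s$, and so
\begin{equation}\label{maximal}
\int_\Omega\essup_{s\in[p,q]}|f(s)|^2\d x\le2\max_{s\in[p,q]}\|f(s)\|_{L^2(\Omega)}\int_p^q\|\dot f(r)\|_{L^2(\Omega)}\d r.
\end{equation}
With $g:=u_1-u_2$ and $g^N:=u^N_1-u^N_2$ we have, a.e.\ in $\Omega$,
\begin{equation*}
|\gamma^N(t)-\delta_h(t)|^2\le2\essup_{s\in[0,T]}|g^N(s)-g(s)|^2+2\sum_{k=0}^{N-1}\essup_{s\in[t_k,t_{k+1}]}|g(s)-g(t_k)|^2.
\end{equation*}
Applying \eqref{maximal} to each term and using \eqref{ACN} and \eqref{conv}, we conclude that
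\begin{equation*}
\|\gamma^N(t)-\delta_h(t)\|^2_{L^2(\Omega)}\le C\max_{s\in[0,T]}\|\bm u^N(s)-\bm u(s)\|+C\max_{|s-s'|\le T/N}\|\bm u(s)-\bm u(s')\|\longrightarrow0.
\end{equation*}
\end{rmk}

\end{document}
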